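\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Brownian clocks and weak${}^*$ compactness of semimartingales beyond the $S$-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
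\maketitle

\begin{abstract}
We prove that a family of semimartingale laws satisfies Stricker's condition (UT) if and only if its coordinates are time changes of Brownian motion by a tight family of clocks. We deduce that such a family has a weak${}^*$ compact closure for path topologies strictly stronger than Jakubowski's $S$-topology. For the topology defined by a variation functional, this holds exactly when the functional is almost surely finite on Brownian paths. For the $\psi$-variation, the critical function is $u^2/\log\log(1/u)$. We also prove the converse Prokhorov theorem for the $S$-topology, and we show that this topology is not regular, which settles a problem open since 1997.
\end{abstract}

\noindent\textbf{Keywords and phrases.} Skorokhod space, $S$-topology, weak${}^*$ topology, semimartingale, Monroe's embedding, $\psi$-variation
\newline\newline
\noindent\textbf{AMS subject classification codes.} 60B10, 60G17, 60G48, 54D10, 54D55

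\section{Introduction}

The stronger the topology on the path space, the more functionals a compactness theorem for laws of processes applies to. For c\`adl\`ag semimartingales, the natural hypothesis of such a theorem is Stricker's condition (UT), which asks that the elementary stochastic integrals be uniformly bounded in probability. We study how strong a topology this condition supports.

The first results, by Meyer and Zheng \cite{mz} and Stricker \cite{stricker}, concern the topology $MZ$ of convergence in measure; see also Jakubowski, M\'emin and Pag\`es \cite{jmp} and Kurtz \cite{kurtz}. Jakubowski \cite{jak97} replaced $MZ$ by the stronger $S$-topology. Kiiski \cite[Theorem~3.2]{kiiski} proved that the sequential closure of a (UT) family is a weak${}^*$ compact set of semimartingale measures for every regular topology between $MZ$ and $S$. These results are used in martingale optimal transport \cite{gtt,ckps}. Recently, Jakubowski \cite{jak26} developed the Riesz representation and the direct Prokhorov theorem without regularity. To our knowledge, $S$ has remained the upper limit under (UT) alone; compactness for Skorokhod's topology needs further hypotheses, such as those of Liu and Neufeld \cite{liu}. In fact, the regularization $S^*$ of $S$ is put forward in \cite{kiiski} as the strongest possible choice. The supporting result \cite[Theorem~5.5]{kiiski} concerns only topologies with the same compact sets as $S$.

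Our main theorem removes this upper limit. It holds whenever the time changes of suitable sets of Brownian paths, of probability close to one, form compact sets. This covers all the topologies of \cite{kiiski}, and also Lusin topologies that are strictly stronger than $S$ and, on a finite horizon, completely regular. For topologies defined by variation functionals the condition is necessary as well as sufficient, and it reduces to a test on Brownian motion. The proof rests on a new characterization of (UT), namely a uniform version of Monroe's theorem \cite{monroe} that every semimartingale is a time-changed Brownian motion.

We also obtain two results on $S$ itself. First, a set of laws is relatively weak${}^*$ compact for $S$, or $S^*$, if and only if it is uniformly tight. (The converse Prokhorov theorem of \cite{jak97} refers to an a priori stronger convergence of laws.) Second, $S$ is not regular. This problem goes back to \cite{jak97} and is recorded as open in \cite[Remark~5.3]{kiiski} and in the introduction of \cite{jak26}. It follows that $S$ differs from the locally convex topology $\Sigma$, which answers the question in \cite[Section~3]{jak18}.

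Several ideas are borrowed. Like Monroe, we obtain the embedding as a limit of discrete embeddings. What we add is a bound for the clock that depends only on the modulus in (UT). Transferring properties of Brownian paths, such as Taylor's variation \cite{taylor}, through a time change is a known device; see Vovk \cite{vovk}. Uniform bounds for the $p$-variation with $p>2$ are known from L\'epingle's inequality \cite{lepingle}; see Chevyrev and Friz \cite{cf}. The converse Prokhorov theorem adapts the classical argument for hemicompact $k$-spaces; cf.\ \cite[Section~8.10]{bogachev}. The non-regularity of $S$ was suggested by Schr\"oder's theorem \cite{schroder} on the sequential topology of $\N^{\N^\N}$, which our proof does not use.

Section~\ref{sec:pre} contains the definitions. The main results and an example are stated in Section~\ref{sec:main}, and the main results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:S} treats the regularity of $S$ and the question of a strongest topology. Quoted results and two elementary proofs are collected in Appendix~\ref{sec:app}.

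\subsubsection*{Conventions and notations}

The words `stronger' and `weaker' allow equality. Numbered references to \cite{kiiski} are to its arXiv version.

$\mathbb C_b(\tau)$ denotes the bounded $\tau$-continuous real functions, and $\tau^*$ the topology that they generate.

$\W$ denotes the continuous $w:[0,\infty)\to\R$ with $w(0)=0$, under locally uniform convergence, and $\gamma$ the Wiener measure on $\W$.

$[\cM]_{seq}$ denotes the set of limits of convergent sequences from $\cM$.

\subsubsection*{Terminology}

A set is \emph{relatively compact} if it lies in a compact set, and \emph{relatively sequentially compact} if each of its sequences has a subsequence that converges in the ambient space. A topology is \emph{sequential} if its sequentially closed sets are closed, and \emph{Lusin} if it is Hausdorff and weaker than a Polish topology. A set $\cM$ of probability measures is \emph{uniformly $\tau$-tight} if for each $\varepsilon>0$ some $\tau$-compact set has measure at least $1-\varepsilon$ under all members of $\cM$.

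\section{C\`adl\`ag semimartingales and time changes}\label{sec:pre}

\subsection{The canonical space}

As in \cite{kiiski}, the time set is $I=[0,T]$ with $0<T\le\infty$, or $I=[0,\infty)$, in which case we put $T=\infty$. Let $\D=\D(I;\R^d)$ be the space of c\`adl\`ag paths, where $\D([0,\infty];\R^d)$ means $\D([0,\infty);\R^d)\times\R^d$. The canonical process $X=(X^1,\dots,X^d)$ generates the $\sigma$-algebra $\cF$, and $\cF_t:=\bigcap_{u>t}\sigma(X_s:s\le u)$ for $t<T$. For $m\in\N$, put
\[
I_m:=I\ \text{ if }T<\infty,\qquad I_m:=[0,m)\cup(I\cap\{\infty\})\ \text{ if }T=\infty .
\]
We fix $t_*:=(T\wedge1)/2$, so that $[0,t_*]\subset I_1$.

The topologies $MZ\subset S\subset J^1$ are recalled in Appendix~\ref{sec:top}. We call a topology $\tau$ on $\D$ \emph{admissible} if it is stronger than $MZ$ and its Borel $\sigma$-algebra is $\cF$. The \emph{weak${}^*$ topology} $w^*(\tau)$ on the set $\PP(\D)$ of probability measures on $\cF$ is generated by the maps $Q\mapsto E_Q[f]$, $f\in\mathbb C_b(\tau)$. Note that $w^*(\tau)=w^*(\tau^*)$. If $\tau$ is Lusin, this is the weak${}^*$ topology of the Riesz pairing \cite[Lemma~2.4]{kiiski} on the completely regular Radon space $(\D,\tau^*)$.

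\subsection{Semimartingales and clocks}

An \emph{elementary integrand} $H$ consists of times $0=t_0<\dots<t_n$ in $I$ and functions $H_0,\dots,H_n:\D\to[-1,1]$, where $H_0$ is $\cF_0$-measurable and $H_k$ is $\cF_{t_{k-1}}$-measurable for $k\ge1$. We write
\[
(H\bullet X^i)_t:=H_0X^i_0+\sum_{k=1}^nH_k(X^i_{t_k\wedge t}-X^i_{t_{k-1}\wedge t}).
\]
Stricker's condition on a family $\cS\subset\PP(\D)$ is that, for every $t\in I$,
\[
u_t(c):=\sup_{Q\in\cS}\,\max_{i\le d}\,\sup_H Q\big[|(H\bullet X^i)_t|>c\big]\to0\quad\text{as }c\to\infty. \tag{UT}\label{ut}
\]
By the Bichteler--Dellacherie theorem, $Q$ is a semimartingale measure if and only if $\{Q\}$ satisfies \eqref{ut}.

A \emph{clock} is a non-negative, non-decreasing element of $\D(I;\R)$. The set $\Theta$ of clocks carries the topology $MZ$. For a clock $\rho$ and a set $K\subset\W$, let
\[
\Theta_\rho:=\{\theta\in\Theta:\theta\le\rho\},\qquad
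\Gamma(K,\rho):=\{w\circ\theta:w\in K,\ \theta\in\Theta_\rho\}^d\subset\D .
\]

\begin{lemma}\label{lem:clock}
The set $\Theta_\rho$ is compact, and $(w,\theta)\mapsto w\circ\theta$ is continuous from $\W\times\Theta$ to $(\D(I;\R),MZ)$. Hence $\Gamma(K,\rho)$ is $MZ$-compact if $K$ is compact.
\end{lemma}

The proof is in Appendix~\ref{sec:lemmas}.

\begin{definition}
An \emph{embedding} of the $i$th coordinate of $Q\in\PP(\D)$ is a probability space $(\Omega,\cG,P)$ with a right-continuous filtration $(\cG_s)_{s\ge0}$, carrying a standard $(\cG_s)$-Brownian motion $B$, a random clock $\theta$ and a process $Y$ with law $Q$, such that each $\theta_t$ is a stopping time, each $Y_t$ is $\cG_{\theta_t}$-measurable, and $Y^i=B\circ\theta$ almost surely.
\end{definition}

For a sequence $\varrho=(\rho_j)_{j\in\N}$ of deterministic clocks, let $\cB(\varrho)$ be the set of $Q\in\PP(\D)$ each of whose coordinates has an embedding with
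\begin{equation}\label{eq:tail}
P[\theta\in\Theta_{\rho_j}]\ge1-1/j,\qquad j\in\N.
\end{equation}

\subsection{Variation functionals and their topologies}

Let $\varphi_n:\R^n\to[0,\infty)$, $n\in\N$, be lower semicontinuous. For a real function $y$ on a set $J\subset[0,\infty]$, put
\[
\Phi(y;J):=\sup\{\varphi_n(y(t_1),\dots,y(t_n)):n\in\N,\ t_1\le\dots\le t_n\text{ in }J\}.
\]
We call $\Phi$ a \emph{variation functional} if it is finite on step functions with finitely many steps. The supremum norm and the number $N^{a,b}$ of upcrossings (from below $a$ to above $b$, strictly) are examples. So is the \emph{$\psi$-variation} $V_\psi$, given by $\varphi_n(y_1,\dots,y_n)=\sum_{k=2}^n\psi(|y_k-y_{k-1}|)$. Here $\psi:[0,\infty)\to[0,\infty)$ is always continuous and non-decreasing, and vanishes exactly at $0$. Directly from the definition,
\begin{equation}\label{eq:mono}
\Phi(w\circ\theta;J)\le\Phi(w;[0,r])\quad\text{if }\theta\le r\text{ on }J.
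\end{equation}
For $x\in\D$, we write
\[
\Phi_m(x):=\max_{i\le d}\Phi(x^i;I_m),\qquad \D_\Phi:=\{x:\Phi_m(x)<\infty\text{ for all }m\}.
\]
Let $\cN$ be the countable family of the functions on $\D$ that arise in this way from the supremum norm and from $N^{a,b}$ with rational $a<b$. Let $\cN_\Phi:=\cN\cup\{\Phi_m:m\in\N\}$.

\begin{definition}\label{def:SPhi}
A set $F\subset\D$ is \emph{$S_\Phi$-closed} if $x\in F$ whenever $x_n\in F$ and either
\begin{enumerate}[(i)]
\item $x_n\to x$ in $MZ$, and every $\Psi\in\cN_\Phi$ is bounded along $(x_n)$; or
\item $x_n\to x$ in $J^1$, and none of $x,x_1,x_2,\dots$ lies in $\D_\Phi$.
\end{enumerate}
For $\Phi=V_\psi$, we write $S_\psi$ and $\D_\psi$.
\end{definition}

Both kinds of convergence pass to subsequences, so this defines a topology. A function that is continuous along both kinds of sequences is $S_\Phi$-continuous. For $\Phi=0$ we have $\D_\Phi=\D$ and $S_\Phi=S$, by Proposition~\ref{pro:facts}.

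\begin{lemma}\label{lem:phi}
Let $\Phi$ be a variation functional.
\begin{enumerate}[(a)]
\item Each $\Phi_m$ is lower $MZ$-semicontinuous.
\item $S_\Phi$ is an admissible Lusin topology stronger than $S$, in which $\D_\Phi$ is open and closed.
\item An $MZ$-closed set on which every $\Psi\in\cN_\Phi$ is bounded is $S_\Phi$-compact.
\end{enumerate}
\end{lemma}

This proof is also in Appendix~\ref{sec:lemmas}.

\section{Main results and examples}\label{sec:main}

We replace the requirement of \cite{kiiski}, that the topology be regular and lie between $MZ$ and $S$, by the following one.

\begin{assumption}\label{ass}
The topology $\tau$ is admissible and, for every clock $\rho$ and every $\varepsilon>0$, there is a compact $K\subset\W$ with $\gamma[K]\ge1-\varepsilon$ such that $\Gamma(K,\rho)$ is $\tau$-compact.
\end{assumption}

The assumption passes to weaker admissible topologies. By Theorem~\ref{thm:test} with $\Phi=0$, it holds for every topology between $MZ$ and $S$.

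\subsection{Main results}\label{sec:results}

The first theorem contains \cite[Theorem~3.2]{kiiski}. All results of this subsection are proved in Section~\ref{sec:theproofs}.

\begin{theorem}\label{thm:main}
Let $\cS\subset\PP(\D)$ satisfy \eqref{ut}, and let $\tau$ satisfy Assumption~\ref{ass}. Then, in $w^*(\tau)$, the set $[\cS]_{seq}$ is the closure of $\cS$, and it is compact and metrizable. It is uniformly $\tau$-tight and satisfies \eqref{ut}, so it consists of semimartingale measures. Neither this set nor its topology depends on $\tau$.
\end{theorem}

By the last statement, the results \cite[Corollaries~3.3 and~3.4]{kiiski} on quasi- and supermartingales, whose hypotheses imply \eqref{ut}, also hold under Assumption~\ref{ass}. Theorem~\ref{thm:main} is deduced from the following description of \eqref{ut}.

\begin{theorem}\label{thm:monroe}
For $\cS\subset\PP(\D)$, the following are equivalent:
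\begin{enumerate}[(a)]
\item $\cS$ satisfies \eqref{ut}.
\item All coordinates of all $Q\in\cS$ have embeddings such that, for each $t\in I$, the laws of the variables $\theta_t$ form a tight family.
\item $\cS\subset\cB(\varrho)$ for some sequence of clocks $\varrho$.
\end{enumerate}
\end{theorem}

We do not claim that Assumption~\ref{ass} is necessary for an arbitrary topology. It is necessary for the topologies $S_\Phi$.

\begin{theorem}\label{thm:test}
For a variation functional $\Phi$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Phi(w;[0,r])<\infty$ for $\gamma$-almost every $w$, for every $r>0$.
\item $S_\Phi$ satisfies Assumption~\ref{ass}.
\item Every \eqref{ut} family is relatively $w^*(S_\Phi)$-compact.
\item Every \eqref{ut} family $\cS$ satisfies $\lim_{c\to\infty}\sup_{Q\in\cS}Q[\Phi_m>c]=0$ for all $m$.
\end{enumerate}
\end{theorem}

Let $\Lambda(u):=\log\log(e^e+1/u)$ and $\psi_*(u):=u^2/\Lambda(u)$, with $\psi_*(0):=0$.

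\begin{corollary}\label{cor:taylor}
Each $S_\psi$ is a Lusin topology with $S\subsetneq S_\psi$ and $\mathbb C_b(S)\subsetneq\mathbb C_b(S_\psi)$. It is normal if $T<\infty$. Moreover:
\begin{enumerate}[(a)]
\item If $\psi(u)=O(\psi_*(u))$ as $u\downarrow0$, then Theorem~\ref{thm:main} applies to $\tau=S_\psi$.
\item If $\psi(u)/\psi_*(u)\to\infty$ as $u\downarrow0$, then some \eqref{ut} family is not relatively $w^*(S_\psi)$-compact.
\end{enumerate}
\end{corollary}

The last result characterizes relative compactness, with no semimartingale hypothesis.

\begin{theorem}\label{thm:converse}
Let $\Phi$ be a variation functional, and let $\cM\subset\PP(\D)$ consist of measures carried by $\D_\Phi$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\cM$ is relatively $w^*(S_\Phi)$-compact.
\item $\cM$ is relatively sequentially $w^*(S_\Phi)$-compact.
\item $\cM$ is uniformly $S_\Phi$-tight.
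\item $\lim_{c\to\infty}\sup_{Q\in\cM}Q[\Psi>c]=0$ for every $\Psi\in\cN_\Phi$.
\end{enumerate}
\end{theorem}

For $\Phi=0$, the set $\cM$ is arbitrary and (d) is the condition (US) of \cite{kiiski}. Thus (US), which is used there as a sufficient condition, is equivalent to relative weak${}^*$ compactness for $S$ and $S^*$.

\subsection{An example}

The following functional is covered by Theorem~\ref{thm:main}, although it has no point of $S$-continuity.

\begin{example}
Let $I=[0,1]$, $d=1$ and
\[
R(x):=\int_0^1\frac{1}{h^2\log^2(e/h)}\int_0^{1-h}|x(t+h)-x(t)|^2\,dt\,dh .
\]
If $(Q_n)$ satisfies \eqref{ut} and $Q_n\to Q$ in $w^*(MZ)$, then $R$ is almost surely finite under all these measures, and its law under $Q_n$ converges weakly to its law under $Q$. The restriction of $R$ to $\D_{\psi_*}$ is nowhere $S$-continuous.
\end{example}

\begin{proof}
Let $0<h\le1$. Since $\Lambda$ is decreasing, $u^2\le h+\Lambda(h)\psi_*(u)$ for all $u\ge0$. Grouping the times $t$ by their residue modulo $h$ gives
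\[
\int_0^{1-h}\psi_*(|x(t+h)-x(t)|)\,dt\le hV_{\psi_*}(x;I).
\]
As $\Lambda\ge1$, the inner integral in $R$ is at most $h\Lambda(h)(1+V_{\psi_*}(x;I))$. The function $\Lambda(h)/(h\log^2(e/h))$ is integrable on $(0,1)$, so $R$ is finite on $\D_{\psi_*}$. By dominated convergence, first in $t$ and then in $h$, it is continuous along the sequences of Definition~\ref{def:SPhi}(i). For a bounded continuous $g$, the function equal to $g(R)$ on $\D_{\psi_*}$ and to $0$ elsewhere therefore lies in $\mathbb C_b(S_{\psi_*})$. The first claim follows from Corollary~\ref{cor:taylor}(a) and Theorems~\ref{thm:main} and~\ref{thm:test}(d).

Fix $p>2$ and let $v_n(t):=n^{-1/p}\sin(2\pi nt)$. Integrating over $1/(4n)\le h\le1/(2n)$ gives $R(v_n)\ge n^{1-2/p}/(2\log^2(4en))\to\infty$. Since $\psi_*(2u)\le C\psi_*(u)$, the set $\D_{\psi_*}$ is a vector space, and $\sqrt R$ is a seminorm on it. For every $x\in\D_{\psi_*}$, we thus have $R(x+v_n)\to\infty$, while $x+v_n\to x$ uniformly.
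\end{proof}

The paths $v_n$ have uniformly bounded $p$-variation, so no $p$-variation bound with $p>2$ controls $R$.

\section{Auxiliary results and the proofs for Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Weak${}^*$ topology}

We need the direct Prokhorov theorem in the following form. It is essentially known \cite{jak26,kiiski}, and we include the short proof.

\begin{lemma}\label{lem:prok}
Let $\tau$ be admissible, let $\cM\subset\PP(\D)$ be uniformly $\tau$-tight, and let $\overline\cM$ be its $w^*(MZ)$-closure. Then $\overline\cM$ is uniformly $\tau$-tight. On $\overline\cM$, the topologies $w^*(\tau)$ and $w^*(MZ)$ coincide and are compact and metrizable. In $w^*(\tau)$, both the closure and the sequential closure of $\cM$ equal $\overline\cM$.
\end{lemma}

\begin{proof}
A $\tau$-compact set $L$ is $MZ$-compact, and $\tau$ and $MZ$ agree on it. If $Q[L]\ge1-\varepsilon$ on $\cM$, the same holds on $\overline\cM$ by the portmanteau theorem. By Prokhorov's theorem in the separable metric space $(\D,MZ)$, the set $\overline\cM$ is compact and metrizable in $w^*(MZ)$.

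Let $f\in\mathbb C_b(\tau)$. Tietze's theorem gives $g\in\mathbb C_b(MZ)$ with $g=f$ on $L$ and $\|g\|_\infty\le\|f\|_\infty$. Then $|E_Q[f]-E_Q[g]|\le2\varepsilon\|f\|_\infty$ on $\overline\cM$. So $Q\mapsto E_Q[f]$ is a uniform limit of $w^*(MZ)$-continuous functions on $\overline\cM$, and the two topologies agree there. The last claim follows because $\overline\cM$ is also $w^*(\tau)$-closed.
\end{proof}

\subsection{Stability and tightness}

\subsubsection{Stability}

\begin{proposition}\label{pro:bounds}
Let $Q\in\cB(\varrho)$ and $j\in\N$. For every compact $K\subset\W$,
\begin{equation}\label{eq:gamma}
Q[\D\setminus\Gamma(K,\rho_j)]\le d\,\big(1/j+\gamma[\W\setminus K]\big).
\end{equation}
For every elementary integrand $H$, $i\le d$, $t\in I$ and $c>0$,
\begin{equation}\label{eq:int}
Q\big[|(H\bullet X^i)_t|>c\big]\le1/j+\rho_j(t)/c^2.
\end{equation}
In particular, $\cB(\varrho)$ is uniformly $MZ$-tight and satisfies \eqref{ut}.
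\end{proposition}

\begin{proof}
Applying \eqref{eq:tail} to each coordinate gives \eqref{eq:gamma}. For \eqref{eq:int}, take an embedding of the $i$th coordinate that satisfies \eqref{eq:tail}. We may assume that the last time $t_n$ of $H$ is at most $t$. By the right-continuity of $\theta$ and of the filtration, $\bigcap_{u>s}\cG_{\theta_u}=\cG_{\theta_s}$ for $s<T$. So $h(Y)$ is $\cG_{\theta_s}$-measurable whenever $h$ is $\cF_s$-measurable.

Put $r:=\rho_j(t)$ and $M:=B_{\cdot\wedge r}$. On $\{\theta_t\le r\}$, the integral evaluated at $Y$ almost surely equals
\[
H_0(Y)M_{\theta_0}+\sum_{k=1}^nH_k(Y)\big(M_{\theta_{t_k}}-M_{\theta_{t_{k-1}}}\big).
\]
By optional sampling these terms are orthogonal in $L^2$, and their sum has second moment at most $E[B_r^2]=r$. Chebyshev's inequality gives \eqref{eq:int}.
\end{proof}

\begin{proposition}\label{pro:closed}
The set $\cB(\varrho)$ is $w^*(MZ)$-closed.
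\end{proposition}

\begin{proof}
On the separable metric space $\Omega:=\W\times\Theta\times(\D,MZ)$, define for $s\ge0$
\[
Z_s(w,\theta,x):=\big(w(\cdot\wedge s),\ \theta\wedge s,\ (s-\theta)^+x\big)\in\Omega .
\]
Each $Z_s$ is continuous, since continuous pointwise operations preserve convergence in measure and convergence at $T$.

Let $Q_n\in\cB(\varrho)$ converge to $Q$, and fix $i$. Let $P_n$ be the law of $(B,\theta,Y)$ in an embedding of the $i$th coordinate of $Q_n$ that satisfies \eqref{eq:tail}. The variable $Z_s(B,\theta,Y)$ is $\cG_s$-measurable. Hence, for all bounded continuous $g$ and $h$,
\begin{equation}\label{eq:indep}
E_{P_n}\big[g(Z_s)\,h(w(s+\cdot)-w(s))\big]=E_{P_n}[g(Z_s)]\int h\,d\gamma .
\end{equation}
All three marginals of $(P_n)$ are uniformly tight, by Lemma~\ref{lem:clock} and Proposition~\ref{pro:bounds}. So a subsequence converges weakly to some $P$, whose third marginal is $Q$. The identity \eqref{eq:indep} passes to $P$. The sets $\{\theta\in\Theta_{\rho_j}\}$ and $\{x^i=w\circ\theta\}$ are closed by Lemma~\ref{lem:clock}. Thus $P$ satisfies \eqref{eq:tail}, and $x^i=w\circ\theta$ holds $P$-almost surely.

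The $\sigma$-algebra $\cG^o_s:=\sigma(Z_s)$ is generated by $w(u)$ for $u\le s$, and by $\theta(t)\wedge s$ and $x(t)\one_{\{\theta(t)<s\}}$ for $t\in I$. It increases with $s$. By \eqref{eq:indep}, $w$ is a Brownian motion under $P$ for $(\cG^o_s)$ and hence, by continuity, for $\cG_s:=\cG^o_{s+}$. For Borel $A\subset\R^d$, we have $\{x(t)\in A,\ \theta(t)<s\}\in\cG^o_s$. So $\theta(t)$ is a $(\cG_s)$-stopping time and $x(t)$ is $\cG_{\theta(t)}$-measurable. This is the required embedding of the $i$th coordinate of $Q$.
\end{proof}

\subsubsection{Tightness of the clocks}

The $n$th \emph{grid} consists of the points $k2^{-n}\le n$ of $I$, together with $T$ if $T\in I$. Let $\pi_n(t)$ be the last grid point not exceeding $t$, and let $Q^{(n)}$ be the law of $X\circ\pi_n$ under $Q$. The path $x\circ\pi_n$ converges to $x$ at the continuity points of $x$, and at $T$ if $T\in I$. Therefore
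\begin{equation}\label{eq:disc}
Q^{(n)}\to Q\quad\text{in }w^*(MZ).
\end{equation}

\begin{proposition}\label{pro:embed}
Let $\cS\subset\PP(\D)$, and let $u_t$ be as in \eqref{ut}. For all $Q\in\cS$, $n\in\N$ and $i\le d$, the $i$th coordinate of $Q^{(n)}$ has an embedding with
\begin{equation}\label{eq:key}
P[\theta_t>2c^8]\le3u_t(c)+24c^{-2}\qquad\text{for all }t\in I,\ c\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $0=t_0<t_1<\cdots$ be the finitely many grid points. Put $\cH_k:=\sigma(X_{t_0},\dots,X_{t_k})$ and $y_k:=X^i_{t_k}$, with $\cH_{-1}$ trivial and $y_{-1}:=0$. Define
\begin{gather*}
\xi_k:=y_k-y_{k-1},\qquad \eta_k:=\xi_k\one_{\{|\xi_k|\le1\}},\qquad a_k:=E_Q[\eta_k\mid\cH_{k-1}],\\
m_k:=\eta_k-a_k,\qquad b_k:=\xi_k-m_k .
\end{gather*}
We regard these as Borel functions of $(X_{t_0},\dots,X_{t_k})$. We shall produce the martingale increment $m_k$ by a Skorokhod embedding, and the remainder $b_k$ by a first passage.

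\emph{Step 1: estimates under $Q$.} Fix $t\in I$ and $c\ge1$. Let $t_l=\pi_n(t)$, and let all sums over $k$ run over $0\le k\le l$. If $h_k$ is $\cH_{k-1}$-measurable and $|h_k|\le1$, then $\sum_kh_k\xi_k$ is an elementary integral at time $t$. We use the three choices
\[
h_k=\one_{\{|y_j|\le c\text{ for all }j<k\}},\qquad h_k=\frac{y_{k-1}}{c}\one_{\{|y_{k-1}|\le c\}},\qquad h_k=\operatorname{sgn}a_k .
\]
On an event $A_0$ with $Q[A_0]\ge1-3u_t(c)$, all three sums have modulus at most $c$. The first sum is $y$ stopped on leaving $[-c,c]$, so $\max_{k\le l}|y_k|\le c$ on $A_0$. The second then gives, on $A_0$,
\[
\sum_k|\xi_k-\eta_k|\le\sum_k\xi_k^2=y_l^2-2\sum_ky_{k-1}\xi_k\le3c^2 .
\]
Let $\chi_k$ be the indicator of $\{\sum_{j<k}\xi_j^2\le3c^2\}\in\cH_{k-1}$. Since $|\eta_k|\le1\wedge|\xi_k|$,
\begin{equation}\label{eq:m}
E_Q\Big[\sum_k\chi_km_k^2\Big]\le E_Q\Big[\sum_k\chi_k\eta_k^2\Big]\le3c^2+1\le4c^2 .
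\end{equation}
So the martingale sum $\sum_k\chi_k\operatorname{sgn}(a_k)m_k$ exceeds $c^2$ in modulus with probability at most $4c^{-2}$. On the rest of $A_0$, all $\chi_k$ equal $1$ and
\[
\sum_k|a_k|=\sum_k\operatorname{sgn}(a_k)\big(\xi_k-(\xi_k-\eta_k)-m_k\big)\le c+3c^2+c^2\le5c^2 .
\]
As $b_k=a_k+(\xi_k-\eta_k)$, the event $A:=\{\sum_k\xi_k^2\le3c^2,\ \sum_k|b_k|\le8c^2\}$ satisfies
\begin{equation}\label{eq:A}
Q[A]\ge1-3u_t(c)-4c^{-2}.
\end{equation}

\emph{Step 2: the embedding.} This step does not depend on $t$ or $c$. Take a Brownian motion $B$ and uniform variables $U_k,U_k'$, all independent. Let $(\cG_s)$ be the usual augmentation of the filtration of $B$, with all $U_k,U'_k$ added at time $0$. Put $\sigma_{-1}:=0$.

Suppose that we have a finite stopping time $\sigma_{k-1}$ and a $\cG_{\sigma_{k-1}}$-measurable vector $\zeta=(\zeta_0,\dots,\zeta_{k-1})$ with the $Q$-law of $(X_{t_0},\dots,X_{t_{k-1}})$, both determined by $B$ and the $U_j,U_j'$ with $j<k$. Let $\mu$ be the regular conditional law of $m_k$ given $(X_{t_0},\dots,X_{t_{k-1}})$, evaluated at $\zeta$. It is centred. We make three moves.
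\begin{enumerate}[(1)]
\item Use $U_k$ to draw $(p,q)$ from the law $\widehat\mu$ of Proposition~\ref{pro:bm}(b). Let $\alpha_k$ be the time at which $B_{\sigma_{k-1}+\cdot}-B_{\sigma_{k-1}}$ first hits $\{p,q\}$, and let $z$ be the value hit. By the strong Markov property, given $\zeta$, the variable $z$ has law $\mu$, and the mean of $\alpha_k$ is the second moment of $\mu$.
\item Use $U_k'$ to draw $\zeta_k$ from the regular conditional law of $X_{t_k}$ given $(X_{t_0},\dots,X_{t_{k-1}},m_k)$, evaluated at $(\zeta,z)$. Then $(\zeta,\zeta_k,z)$ has the $Q$-law of $(X_{t_0},\dots,X_{t_k},m_k)$. In particular, $z=m_k(\zeta,\zeta_k)$ almost surely.
\item Let $\beta_k$ be the time that $B$ takes, after $\sigma_{k-1}+\alpha_k$, to change by $b_k(\zeta,\zeta_k)$. Put $\sigma_k:=\sigma_{k-1}+\alpha_k+\beta_k$.
\end{enumerate}
The variable $\zeta_k$ is $\cG_{\sigma_{k-1}+\alpha_k}$-measurable, so $\sigma_k$ is an almost surely finite stopping time and the induction continues. Since $m_k+b_k=\xi_k$, we have $B_{\sigma_k}=\zeta^i_k$ almost surely. Setting $\theta_s:=\sigma_k$ and $Y_s:=\zeta_k$ when $\pi_n(s)=t_k$ gives an embedding of the $i$th coordinate of $Q^{(n)}$.

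\emph{Step 3: the size of the clock.} We now evaluate $\chi_k$, $b_k$ and $A$ at $(\zeta_0,\zeta_1,\dots)$. Let $r>0$. By (1) and \eqref{eq:m}, $E[\sum_k\chi_k\alpha_k]\le4c^2$. On $A$ all $\chi_k$ equal $1$, so
\[
P\Big[A,\ \sum_k\alpha_k>r\Big]\le4c^2/r .
\]
By (3), the strong Markov property and Proposition~\ref{pro:bm}(a),
\[
E\Big[\sum_k(\beta_k\wedge r)\one_{\{\sum_{j\le k}|b_j|\le8c^2\}}\Big]
\le2\sqrt r\,E\Big[\sum_k|b_k|\one_{\{\sum_{j\le k}|b_j|\le8c^2\}}\Big]\le16c^2\sqrt r .
\]
If $\sum_k\beta_k>r$, then $\sum_k(\beta_k\wedge r)\ge r$. Hence $P[A,\ \sum_k\beta_k>r]\le16c^2/\sqrt r$. Since $\theta_t=\sum_k(\alpha_k+\beta_k)$, these bounds and \eqref{eq:A} give
\[
P[\theta_t>2r]\le3u_t(c)+4c^{-2}+4c^2/r+16c^2/\sqrt r .
\]
The choice $r=c^8$ yields \eqref{eq:key}.
\end{proof}

\subsection{The proofs of the main results}\label{sec:theproofs}

\begin{proof}[Proof of Theorem~\ref{thm:monroe}]
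Suppose (b), and fix $j$. If $T\in I$, then \eqref{eq:tail} holds in all the embeddings for a large constant $\rho_j$. If $I=[0,\infty)$, choose $r_1\le r_2\le\cdots$ with $P[\theta_N>r_N]\le2^{-N}/j$ in all the embeddings, and let $\rho_j:=r_N$ on $[N-1,N)$. Again \eqref{eq:tail} holds. So (b) implies (c). Clearly (c) implies (b), and it implies (a) by Proposition~\ref{pro:bounds}.

Suppose (a). By Proposition~\ref{pro:embed}, the family $\{Q^{(n)}:Q\in\cS,\ n\in\N\}$ satisfies (b), so it lies in some $\cB(\varrho)$. By \eqref{eq:disc} and Proposition~\ref{pro:closed}, $\cS\subset\cB(\varrho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:monroe}, $\cS\subset\cB(\varrho)$ for some $\varrho$. Given $j$, apply Assumption~\ref{ass} with $\rho=\rho_j$ and $\varepsilon=1/j$. By \eqref{eq:gamma}, the $\tau$-compact set $\Gamma(K,\rho_j)$ has measure at least $1-2d/j$ under every $Q\in\cS$. So $\cS$ is uniformly $\tau$-tight, and Lemma~\ref{lem:prok} applies. The $w^*(MZ)$-closure of $\cS$ lies in $\cB(\varrho)$ by Proposition~\ref{pro:closed}, so it satisfies \eqref{ut} by Proposition~\ref{pro:bounds}.
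\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Suppose (a), and let $\varepsilon>0$. Choose $c_N$ so that the closed set $\{w:\Phi(w;[0,N])\le c_N\}$ has Wiener measure at least $1-\varepsilon2^{-N-1}$, for $N\in\N$. Intersecting these sets with a compact set of measure at least $1-\varepsilon/2$, we obtain a compact $K$ with $\gamma[K]\ge1-\varepsilon$. By the Arzel\`a--Ascoli theorem, the supremum norm and each $N^{a,b}$ on $[0,N]$ are also bounded on $K$. Any clock $\rho$ is bounded on each $I_m$. So, by \eqref{eq:mono}, every $\Psi\in\cN_\Phi$ is bounded on $\Gamma(K,\rho)$. Now Lemmas~\ref{lem:clock} and~\ref{lem:phi}(c) give (b), while Theorem~\ref{thm:monroe} and \eqref{eq:gamma} give (d). Theorem~\ref{thm:main} shows that (b) implies (c).

For the converses, fix $r>0$ and let $\theta(t):=r(1\wedge t/t_*)$. Let $Q$ be the law of $(B\circ\theta,0,\dots,0)$, where $B$ is a Brownian motion. Since $\Phi(B\circ\theta;I_1)=\Phi(B;[0,r])$, it suffices to prove that $Q[\D_\Phi]=1$. The measures $Q$ and $Q^{(n)}$ have embeddings with deterministic clocks bounded by $r$, so together they satisfy \eqref{ut}. Thus (d) gives $Q[\D_\Phi]=1$ at once. Under (c), the sequence $(Q^{(n)})$ has a $w^*(S_\Phi)$-cluster point, which is $Q$ by \eqref{eq:disc}. Each $Q^{(n)}$ is carried by step functions, so $Q^{(n)}[\D_\Phi]=1$. The indicator of $\D_\Phi$ is $S_\Phi$-continuous, and hence $Q[\D_\Phi]=1$.
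\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:taylor}]
In case (a), $\psi$ is at most a constant multiple of $\psi_*$ on each bounded interval. So (a) and (b) follow from Theorem~\ref{thm:test} and Proposition~\ref{pro:bm}(c).

By Lemma~\ref{lem:phi}(b), $S_\psi$ is Lusin and stronger than $S$, and $\one_{\D_\psi}\in\mathbb C_b(S_\psi)$. Take a path that, for each $j\in\N$, jumps between $0$ and $(2^{-j},0,\dots,0)$ finitely many but at least $1/\psi(2^{-j})$ times in $[2^{-j}t_*,2^{1-j}t_*)$, and vanishes elsewhere. It lies outside $\D_\psi$ and is a uniform limit of step functions. Hence $\one_{\D_\psi}\notin\mathbb C_b(S)$.

Let $T<\infty$. Since $N^{a,b}\le V_\psi/\psi(b-a)$, the sets $L_k$ of paths whose coordinates have supremum norm and $\psi$-variation at most $k$ are $S_\psi$-compact, by Lemma~\ref{lem:phi}. Every sequence as in Definition~\ref{def:SPhi}(i) lies in some $L_k$, together with its limit. So $\D_\psi$ is the inductive limit of the compact Hausdorff spaces $L_k$, and such a limit is normal \cite{ft}. The complement of $\D_\psi$ is open and closed and carries the metrizable topology $J^1$. Thus $S_\psi$ is normal.
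\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose (d). Enumerate $\cN_\Phi$ as $(\Psi^k)_{k\in\N}$ and choose $c_k$ with $Q[\Psi^k>c_k]\le\varepsilon2^{-k}$ on $\cM$. The set $\bigcap_k\{\Psi^k\le c_k\}$ is $S_\Phi$-compact by Lemma~\ref{lem:phi}, which gives (c). By Lemma~\ref{lem:prok}, (c) implies (a) and (b).

Suppose that (d) fails. Then there are $\Psi\in\cN_\Phi$, $\varepsilon>0$ and $Q_n\in\cM$ with $Q_n[\Psi>n]>\varepsilon$. The set $\{\Psi>n\}$ is $MZ$-open. So there is an $MZ$-continuous $f_n$ with $0\le f_n\le\one_{\{\Psi>n\}}$ and $E_{Q_n}[f_n]>\varepsilon$. Put
\[
g_k:=\one_{\D_\Phi}\sup_{n\ge k}f_n .
\]
On a sequence of type (i) and its limit, $\Psi$ is bounded, so only finitely many $f_n$ are non-zero there. On a sequence of type (ii) and its limit, $g_k$ vanishes. Hence $g_k\in\mathbb C_b(S_\Phi)$. Moreover, $g_k\downarrow0$ pointwise, because $\Psi$ is finite on $\D_\Phi$.

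Under (a) or (b), the sequence $(Q_n)$ has a $w^*(S_\Phi)$-cluster point $Q\in\PP(\D)$. Since $E_{Q_n}[g_k]>\varepsilon$ for $n\ge k$, we get $E_Q[g_k]\ge\varepsilon$ for all $k$. This contradicts dominated convergence.
\end{proof}

\section{The $S$-topology and its regularization}\label{sec:S}

\subsection{Failure of regularity}

Recall that Jakubowski's topology $\Sigma$ \cite[Section~3]{jak18} is locally convex and weaker than $S$. It is therefore completely regular and weaker than $S^*$.

\begin{theorem}\label{thm:nonreg}
\begin{enumerate}[(a)]
\item The space $(\D,S)$ is not regular.
\item Addition is not jointly continuous in $(\D,S^*)$.
\end{enumerate}
Consequently, neither $S$ nor $S^*$ is a vector topology, and $\Sigma\subsetneq S^*\subsetneq S$.
\end{theorem}

\begin{proof}
For $j,n,k\in\N$, we define a comb $y_{j,n,k}\in\D$ with $n$ teeth of height $2^{-j}$. Divide the initial fraction $1/k$ of the block $[2^{-j}t_*,2^{1-j}t_*)$ into $2n$ equal left-closed, right-open intervals. Let $y_{j,n,k}$ equal $(2^{-j},0,\dots,0)$ on the even-numbered ones and $0$ elsewhere. Put $\Psi^j:=N^{a,b}_1\in\cN$ with $a=2^{-j-2}$ and $b=2^{-j-1}$. Then
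\begin{equation}\label{eq:teeth}
\Psi^j(x)\ge n\quad\text{if $x=y_{j,n,k}$ on the $j$th block}.
\end{equation}
If $x$ is a step function, the paths $x+y_{j,n,k}$ are bounded and have a bounded number of jumps as $k$ varies. So Proposition~\ref{pro:facts} gives
\begin{equation}\label{eq:squeeze}
x+y_{j,n,k}\to x\quad\text{in $S$ as }k\to\infty .
\end{equation}

(a) For $\kappa=(k_1,k_2,\dots)\in\N^\N$, put $k_0:=1$ and
\[
z_\kappa:=\sum_{j=1}^\infty y_{j,k_{j-1},k_j},\qquad F:=\{z_\kappa:\kappa\in\N^\N\}.
\]
Thus the narrower one comb is, the more teeth the next one has. The series converges uniformly, so $F\subset\D$. Clearly $0\notin F$.

We claim that $F$ is $S$-closed. Let $z_{\kappa^n}\to z$ in $S$. Each $\Psi^j$ is bounded along this sequence, so by \eqref{eq:teeth} each entry of $\kappa^n$ is bounded in $n$. Along a diagonal subsequence, each entry is eventually equal to that of some $\kappa\in\N^\N$. If $\kappa^n$ and $\kappa$ agree in their first $j$ entries, then $\|z_{\kappa^n}-z_\kappa\|_\infty\le2^{-j}$. Hence $z=z_\kappa\in F$. Since $S$ is sequential, the claim follows.

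Let $V$ be an $S$-open set containing $0$. By \eqref{eq:squeeze}, we can choose $k_1,k_2,\dots$ successively so that all the partial sums
\[
x_0:=0,\qquad x_j:=x_{j-1}+y_{j,k_{j-1},k_j}
\]
lie in $V$. They converge uniformly, hence in $S$, to $z_\kappa\in F$. So $V$ meets every open set that contains $F$, and $0$ cannot be separated from $F$.

(b) We use the classical obstruction formed by a sequential fan and a metric fan. The set $G_{n,k}:=\{\Psi^1>n-1,\ \Psi^{n+1}>k-1\}$ is $MZ$-open and omits $0$. By \eqref{eq:teeth}, it contains $z_{n,k}:=y_{1,n,k}+y_{n+1,k,1}$. Choose an $MZ$-continuous $f_{n,k}$ with $0\le f_{n,k}\le\one_{G_{n,k}}$ and $f_{n,k}(z_{n,k})=1$. An $S$-convergent sequence, together with its limit, meets only finitely many $G_{n,k}$: the bound on $\Psi^1$ restricts $n$, and then the bound on $\Psi^{n+1}$ restricts $k$. So $f:=\sup_{n,k}f_{n,k}$ belongs to $\mathbb C_b(S)$, and $f(0)=0$.

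Let $V$ be an $S^*$-open set containing $0$. It contains a uniform ball around $0$, so there is an $n$ with $y_{n+1,k,1}\in V$ for all $k$. By \eqref{eq:squeeze}, $y_{1,n,k}\in V$ for large $k$. Thus $V+V$ is never contained in the $S^*$-neighbourhood $\{f<1\}$ of $0$.

The consequences follow because $S^*$ and all vector topologies are regular, and $\Sigma$ is a vector topology.
\end{proof}

\subsection{There is no strongest topology}

Corollary~\ref{cor:taylor} shows that $S^*$ is not the strongest regular Lusin topology for which the compactness theorem holds, since $S^*\subsetneq S_{\psi_*}^*$. No other topology takes its place.

\begin{proposition}
No admissible topology is stronger than all the regular Lusin topologies that satisfy Assumption~\ref{ass}.
\end{proposition}

\begin{proof}
Let $E$ be the set of $x\in\D$ such that $x^1$ has infinite variation on $[0,t_*]$. For $x\in E$, let $\tau_x$ be the topological sum of the subspaces $\{x\}$ and $\D\setminus\{x\}$ of $(\D,S^*)$. It is admissible, regular and Lusin. We check Assumption~\ref{ass}.

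Given a clock $\rho$, the set $Z:=\{w:x^1=w\circ\theta\text{ for some }\theta\in\Theta_\rho\}$ is closed, by Lemma~\ref{lem:clock}. Let $s_0<\dots<s_n\le t_*$. A path in $Z$ visits $x^1(s_0),\dots,x^1(s_n)$ in this order by time $\rho(t_*)$. By the strong Markov property and symmetry, the time that Brownian motion needs for these visits has the law of the passage time to the level $|x^1(s_0)|+\sum_k|x^1(s_k)-x^1(s_{k-1})|$. This level can be made arbitrarily large, so $\gamma[Z]=0$. Take a compact $K\subset\W\setminus Z$ with $\gamma[K]\ge1-\varepsilon$. The set $\Gamma(K,\rho)$ is $S$-compact, as in the proof of Theorem~\ref{thm:test}, and it omits $x$. So it is $\tau_x$-compact.

In a topology stronger than every $\tau_x$, all subsets of $E$ are open. Both $E$ and $\cF$ have the cardinality of the continuum, so such a topology is not admissible.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

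\subsection{Topologies on the Skorokhod space}\label{sec:top}

The topology $MZ$ is the separable metrizable topology of convergence in the measure $e^{-t}dt$, together with convergence at $T$ if $T\in I$. We write $J^1$ for Skorokhod's usual Polish topology, whose Borel $\sigma$-algebra is $\cF$. For $I=[0,\infty]$, the topologies $S$ and $J^1$ are the products of those for $[0,\infty)$ with the Euclidean topology. We use only the following properties of $S$; see \cite{jak97} and \cite[Sections~2, 4 and~5]{jak18}. They are unaffected by the locally compact factor $\R^d$.

\begin{proposition}\label{pro:facts}
We have $MZ\subset S\subset J^1$, and all three topologies are admissible. The topology $S$ is sequential. A set is relatively sequentially $S$-compact if and only if every $\Psi\in\cN$ is bounded on it. Consequently, $x_n\to x$ in $S$ if and only if $x_n\to x$ in $MZ$ and every $\Psi\in\cN$ is bounded along $(x_n)$.
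\end{proposition}

\subsection{Brownian motion}

\begin{proposition}\label{pro:bm}
Let $B$ be a standard Brownian motion and $r>0$.
\begin{enumerate}[(a)]
\item The passage time $\beta$ of $B$ to a level $b$ satisfies $E[\beta\wedge r]\le2|b|\sqrt r$.
\item For each centred law $\mu$ on $\R$ there is a law $\widehat\mu$ on pairs $p\le0\le q$, depending measurably on $\mu$, with the following property. If $(p,q)$ has law $\widehat\mu$ and is independent of $B$, and $\alpha$ is the hitting time of $\{p,q\}$, then $B_\alpha$ has law $\mu$ and $E[\alpha]=\int z^2\,d\mu(z)$.
\item $V_{\psi_*}(B;[0,r])<\infty$ almost surely. If $\psi(u)/\psi_*(u)\to\infty$ as $u\downarrow0$, then $V_\psi(B;[0,r])=\infty$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), integrate $P[\beta>u]=P[|B_u|<|b|]\le|b|/\sqrt u$ over $(0,r)$. Part (b) is Skorokhod's randomized embedding \cite[Lemmas~14.4 and~14.5]{kallenberg}. Taylor \cite{taylor} proved that the supremum of $\sum\psi_*(|B_{t_k}-B_{t_{k-1}}|)$ over the partitions of $[0,r]$ of mesh less than $\delta$ almost surely has a finite positive limit as $\delta\downarrow0$. This gives (c), because a partition has at most $r/\delta$ intervals of length at least $\delta$, and $B$ is bounded and uniformly continuous on $[0,r]$.
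\end{proof}

\subsection{The proofs of Lemmas~\ref{lem:clock} and~\ref{lem:phi}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
By Helly's theorem, a sequence in $\Theta_\rho$ has a subsequence that converges pointwise on $I$. Replace the limit by its right-continuous version on $[0,T)$. The result is a clock and an $MZ$-limit of the subsequence. It is at most $\rho$, because $\rho$ is right-continuous.

Let $(w_n,\theta_n)\to(w,\theta)$. Every subsequence has a further one along which $\theta_n(t)\to\theta(t)$ for almost all $t$, including $T$ if $T\in I$. At these times $w_n(\theta_n(t))\to w(\theta(t))$. Hence $w_n\circ\theta_n\to w\circ\theta$ in $MZ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
(a) Let $y_k\to y$ in $(\D(I;\R),MZ)$ with $\Phi(y_k;I_m)\le c$. A subsequence converges pointwise on a set $D$ of full measure, which contains $T$ if $T\in I$. By the lower semicontinuity of $\varphi_n$, we have $\varphi_n(y(t_1),\dots,y(t_n))\le c$ for $t_1\le\dots\le t_n$ in $D\cap I_m$. Any ordered tuple in $I_m$ is a limit from the right of such tuples, where entries equal to $T$ are kept fixed. The right-continuity of $y$ and the lower semicontinuity of $\varphi_n$ give $\Phi(y;I_m)\le c$.

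(b) Sequences of both types converge in $S$, so $S\subset S_\Phi$. By (a), a sequence of type (i) lies in $\D_\Phi$ together with its limit. Hence $\D_\Phi$ and its complement are both closed. By \cite[13.1 and~13.3]{kechris}, there is a Polish topology $J'\supset J^1$ with the same Borel sets, in which $\D_\Phi$ and the countably many sets $\{\Phi_m\le k\}$, $m,k\in\N$, are open and closed. A $J'$-convergent sequence has a tail of type (i) if its limit lies in $\D_\Phi$, and a tail of type (ii) otherwise. So $S_\Phi\subset J'$, and $S_\Phi$ is Lusin and admissible.

(c) Such a set $L$ is $MZ$-compact, by Proposition~\ref{pro:facts}. Every $MZ$-convergent sequence in $L$ is of type (i). So the inclusion $(L,MZ)\to(\D,S_\Phi)$ is continuous, and its image is compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bogachev} V.~I. Bogachev. \emph{Measure Theory}, Vol.~II. Springer, 2007.

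\bibitem{ckps} P.~Cheridito, M.~Kiiski, D.~J. Pr\"omel and H.~M. Soner. Martingale optimal transport duality. \emph{Math. Ann.} 379 (2021), 1685--1712.

\bibitem{cf} I.~Chevyrev and P.~K. Friz. Canonical RDEs and general semimartingales as rough paths. \emph{Ann. Probab.} 47 (2019), 420--463.

\bibitem{ft} S.~P. Franklin and B.~V. Smith Thomas. A survey of $k_\omega$-spaces. \emph{Topology Proc.} 2 (1977), 111--124.

\bibitem{gtt} G.~Guo, X.~Tan and N.~Touzi. Tightness and duality of martingale transport on the Skorokhod space. \emph{Stochastic Process. Appl.} 127 (2017), 927--956.

\bibitem{jak97} A.~Jakubowski. A non-Skorohod topology on the Skorohod space. \emph{Electron. J. Probab.} 2 (1997), no.~4, 1--21.

\bibitem{jak18} A.~Jakubowski. New characterizations of the $S$ topology on the Skorokhod space. \emph{Electron. Commun. Probab.} 23 (2018), no.~2, 1--16.

\bibitem{jak26} A.~Jakubowski. The Riesz representation in submetric spaces and its probabilistic aspects. arXiv:2610.35661, 2026.

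\bibitem{jmp} A.~Jakubowski, J.~M\'emin and G.~Pag\`es. Convergence en loi des suites d'int\'egrales stochastiques sur l'espace $\D^1$ de Skorokhod. \emph{Probab. Theory Related Fields} 81 (1989), 111--137.

\bibitem{kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{kiiski} M.~Kiiski. The Riesz representation theorem and weak${}^*$ compactness of semimartingales. \emph{Finance Stoch.} 24 (2020), 827--870; arXiv:1707.09382.

\bibitem{kurtz} T.~G. Kurtz. Random time changes and convergence in distribution under the Meyer--Zheng conditions. \emph{Ann. Probab.} 19 (1991), 1010--1034.

\bibitem{lepingle} D.~L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 295--316.

\bibitem{liu} C.~Liu and A.~Neufeld. Compactness criterion for semimartingale laws and semimartingale optimal transport. \emph{Trans. Amer. Math. Soc.} 372 (2019), 187--231.

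\bibitem{mz} P.-A. Meyer and W.~A. Zheng. Tightness criteria for laws of semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20 (1984), 353--372.

\bibitem{monroe} I.~Monroe. Processes that can be embedded in Brownian motion. \emph{Ann. Probab.} 6 (1978), 42--56.

\bibitem{schroder} M.~Schr\"oder. The sequential topology on $\N^{\N^\N}$ is not regular. \emph{Math. Structures Comput. Sci.} 19 (2009), 943--957.

\bibitem{stricker} C.~Stricker. Lois de semimartingales et crit\`eres de compacit\'e. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 209--217.

\bibitem{taylor} S.~J. Taylor. Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.} 39 (1972), 219--241.

\bibitem{vovk} V.~Vovk. Continuous-time trading and the emergence of probability. \emph{Finance Stoch.} 16 (2012), 561--609.

\end{thebibliography}

\end{document}
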